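\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Sharp Alberti representations]{Sharp quantitative Alberti representations\\ and the inverse Loewner inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alberti representations, Poincar\'e inequalities, regular curves}
\subjclass[2020]{28A50 (Primary) 30L99, 28A78 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
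\newcommand{\card}{\operatorname{card}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\cost}{\operatorname{cost}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $(X,d,\mu)$ be a complete, doubling, quasiconvex space which is $A_\infty$ on curves. Orponen proved that the normalised restrictions of $\mu$ to balls have Alberti representations whose densities are uniformly in $L^p$ for some $p>1$. We determine all the exponents $p\in(1,\infty]$ for which this holds, and the best uniform bound up to a constant. The answer is given by a fractional maximal function of $\mu$. The curves can be chosen Ahlfors regular, and the results apply to all complete doubling spaces with a Poincar\'e inequality.

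In spaces of $Q$-bounded geometry one may take $p=\infty$. More is true there: the $L^Q$-average of a function over a ball of radius $r$ is dominated by $1/r$ times its integral over some regular curve of length $\le r$. The exponent $Q$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space with more than one point, where $\mu$ is a Borel measure which is positive and finite on balls. Balls are open. The letter $B$ stands for a ball $B(x,r)$ of finite radius $0<r\le\diam(X)$, and $\mu_B:=\mu|_B/\mu(B)$. A \emph{continuum} is a compact connected set, and its \emph{length} is its $\calH^1$-measure. The space supports a \emph{weak $(1,q)$-Poincar\'e inequality} if
\begin{equation}\label{PI}
\fint_B|u-u_B|\,d\mu\le Cr\Big(\fint_{\lambda B}g^q\,d\mu\Big)^{1/q}
\end{equation}
for all balls $B$, all locally integrable $u$, and all upper gradients $g$ of $u$; see \cite{HKST}. It has \emph{$Q$-bounded geometry}, $Q>1$, if it is proper and path connected, $\mu(B)\sim r^Q$, and \eqref{PI} holds with $q=Q$. Such spaces have the Loewner property \cite{HeK}. Roughly speaking, this says that the $L^Q$-average of a function over a ball dominates its average over some curve of comparable diameter.

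Orponen \cite[Question 1]{Or} asked for an inequality in the opposite direction. For this to be meaningful, the curves must be prevented from coiling up near a point where the function is large. A Borel measure $\nu$ is \emph{$1$-Frostman} if $\nu(B(y,t))\le t$ for all $y\in X$ and $t>0$. A continuum $\gamma$ is \emph{$C$-regular} if $C^{-1}\calH^1|_\gamma$ is $1$-Frostman. We study the following form of the question.

\begin{question}\label{q}
For which $0<s<\infty$ is there a constant $C$ such that, for all balls $B$ and all Borel functions $h\ge0$,
\begin{equation}\label{inverse}
\Big(\fint_B h^s\,d\mu\Big)^{1/s}\le C\sup_\gamma\frac1r\int_{\gamma\cap B}h\,d\calH^1,
\end{equation}
the supremum being over the $C$-regular continua $\gamma\subset 2B$ of length $\le r$?
\end{question}

The inequality becomes stronger as $s$ grows. It has a necessary condition in which curves play no role. Put
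\[
M_B(y):=\sup_{t>0}\frac rt\,\mu_B(B(y,t))
\]
and
\[
A_s:=\begin{cases}
\displaystyle\sup_B\|M_B\|_{L^{s/(1-s)}(\mu_B)},&0<s<1,\\[2mm]
\displaystyle\sup_B\sup_{y\in X,\,t>0}\frac rt\,\mu_B(B(y,t))^{1/s},&1\le s<\infty.
\end{cases}
\]
Note that $A_s\ge1/2$.

\begin{proposition}\label{obstruction}
Let $\mu$ be doubling. Assume that, for all balls $B$ and all Borel functions $h\ge0$,
\begin{equation}\label{frostman}
\|h\|_{L^s(\mu_B)}\le C\sup_\nu\frac1r\int_Bh\,d\nu,
\end{equation}
where $\nu$ ranges over all $1$-Frostman measures on $X$. Then $A_s\lesssim_s C$.
\end{proposition}

\begin{proof}
For $s\ge1$, take $h=\one_{B(y,t)}$. For $s<1$, write $p=1/(1-s)$ and $\Omega_\alpha=\{y\in B:M_B(y)>\alpha\}$. By the $5r$-covering theorem, there are disjoint balls $B_i$ of radii $t_i<r\mu_B(B_i)/\alpha$ such that the balls $5B_i$ cover $\Omega_\alpha$. Since $B_i\cap B\subset\Omega_{\alpha/2}$, every $1$-Frostman measure satisfies $\nu(\Omega_\alpha)\le5r\mu_B(\Omega_{\alpha/2})/\alpha$. Let $h=\min\{M_B,T\}^p$ and $I=\int h^s\,d\mu_B=\int\min\{M_B,T\}^{p-1}\,d\mu_B$. Then
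\[
\frac1r\int_Bh\,d\nu\le5p\int_0^T\alpha^{p-2}\mu_B(\Omega_{\alpha/2})\,d\alpha\lesssim_s I.
\]
Thus $I^{1/s}\lesssim_s CI$, that is, $I^{1/(p-1)}\lesssim_s C$. Let $T\to\infty$.
\end{proof}

We will show that this is the only obstruction in the following class of spaces, introduced in \cite{Or}.

\begin{definition}\label{Ainfty}
The space $X$ is \emph{$A_\infty$ on curves} if there are $\tau<1$ and $\theta>0$ such that every Borel set $S\subset B$ with $\mu_B(S)>\tau$ satisfies $\calH^1_\infty(\gamma\cap S)\ge\theta r$ for some continuum $\gamma\subset B$ of length $\le r$.
\end{definition}

Spaces of bounded geometry belong to this class by \cite[Proposition 1.6]{Or}, and it is asked there whether weaker hypotheses suffice. They do.

\begin{proposition}\label{PIprop}
A complete doubling space supporting a weak $(1,q)$-Poincar\'e inequality for some $1\le q<\infty$ is quasiconvex and $A_\infty$ on curves.
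\end{proposition}

This is close to Eriksson-Bique's description of Poincar\'e inequalities through connectivity \cite[Theorem 1.2]{EB}, and the proof in Section \ref{s:PI} uses the same idea. Next we recall from \cite{Or} a quantitative version of the representations of Alberti \cite{Al} and Bate \cite{Ba}.

\begin{definition}
Given $B$, consider the $1$-Frostman measures which are supported on a continuum in $\overline{2B}$ of length $\le r$, with the weak* topology. For a Borel probability measure $\PP$ on this space, put
\[
\nu_\PP:=\frac1r\int\nu\,d\PP(\nu).
\]
If $\mu_B=f\,d\nu_\PP$ with $f\in L^p(\nu_\PP)$, then $\PP$ is a \emph{$1$-rectifiable representation of $\mu_B$ of length $r$ in $L^p$}. The infimum of $\|f\|_{L^p(\nu_\PP)}$ over all such representations is denoted by $\|\mu_B\|_{L^p(r)}\in[0,\infty]$.
\end{definition}

The main theorem of \cite{Or}, Theorem 1.8, states that if $X$ is complete, doubling, quasiconvex and $A_\infty$ on curves, then $\sup_B\|\mu_B\|_{L^p(r)}<\infty$ for \emph{some} $p>1$. The exponent depends on the \emph{data} of $X$, by which we mean $\tau$, $\theta$, and the doubling and quasiconvexity constants. To our knowledge this result has not been improved since. The quantitative results of \cite{BO,BW} go in the other direction, taking the representations as a hypothesis. Our main theorem gives the exact range of $p$.

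\begin{thm}\label{main}
Let $X$ be complete, doubling, quasiconvex and $A_\infty$ on curves. For every $1<p<\infty$,
\[
\sup_B\|\mu_B\|_{L^p(r)}\sim\sup_B\Big(\int M_B^{p-1}\,d\mu_B\Big)^{1/p},
\]
and for $p=\infty$,
\[
\sup_B\|\mu_B\|_{L^\infty(r)}\sim\sup_B\sup_{y\in X}M_B(y).
\]
Both sides may be infinite. The implicit constants depend only on $p$ and the data.
\end{thm}

In both cases the right hand side equals $(A_s)^s$ with $s=1-1/p$. The second theorem answers Question \ref{q} for all exponents, including the range $s>1$, which is stronger than having bounded densities.

\begin{thm}\label{main2}
Let $X$ be as in Theorem \ref{main}, and let $0<s<\infty$. The following are quantitatively equivalent:
\begin{itemize}
\item[(i)] $A_s<\infty$;
\item[(ii)] \eqref{frostman} holds for some $C$;
\item[(iii)] \eqref{inverse} holds for some $C$.
\end{itemize}
If they hold and $s\le1$, then the measures $\mu_B$ have representations, uniformly bounded in $L^{1/(1-s)}$, in which $\PP$-almost every $\nu$ satisfies $\nu\le\calH^1|_\gamma$ for a $C$-regular continuum $\gamma\subset2B$ of length $\le r$.
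\end{thm}

If $\mu(B)\sim r^Q$ with $Q\ge1$, then $A_s<\infty$ for $1\le s\le Q$, and $A_s=\infty$ for $s>Q$. Proposition \ref{PIprop} therefore gives the following.

\begin{cor}\label{cor}
Let $X$ be a space of $Q$-bounded geometry or, more generally, a complete $Q$-regular space, $Q\ge1$, with a weak $(1,q)$-Poincar\'e inequality for some $q<\infty$. Then $\sup_B\|\mu_B\|_{L^\infty(r)}<\infty$, and there is a constant $C$ such that
\[
\Big(\fint_Bh^Q\,d\mu\Big)^{1/Q}\le C\sup_\gamma\frac1r\int_{\gamma\cap B}h\,d\calH^1
\]
for all balls $B$ and Borel functions $h\ge0$, the supremum being over the $C$-regular continua $\gamma\subset2B$ of length $\le r$. This fails for every exponent larger than $Q$.
\end{cor}

So the Loewner inequality and its inverse hold with the same exponent. In comparison, \cite[Corollary 1.9]{Or} gives some exponent $s<1$, without regularity of the continua. Remarks \ref{r1}--\ref{r3} show that $p$ may be forced arbitrarily close to $1$ in Poincar\'e spaces, that the $A_\infty$ condition is necessary, and that quasiconvexity cannot be dropped.

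The induction in \cite{Or} loses a constant factor at each step, and this is what limits the exponent. We avoid the loss as follows. A Calder\'on--Zygmund decomposition at a large height produces curves which collect a large integral \emph{per unit of length}. We spend the length so saved on adding further curves, each chosen for the part of the function not yet accounted for, until \eqref{frostman} forces the integral to reach its target. The repeated addition is modelled on the greedy maximisation of submodular functions \cite{NWF}. This is carried out in Section \ref{s:improve}. The curves are made regular in Section \ref{s:regular}, and the theorems are proved in Section \ref{s:rep}.

\section{Poincar\'e spaces are $A_\infty$ on curves}\label{s:PI}

We begin with two facts on continua. Complete doubling spaces are proper. In a proper space, a bounded sequence of continua of length $\le l$ has a subsequence converging in the Hausdorff metric to a continuum of length $\le l$. This follows from the theorems of Blaschke and Go\l\k{a}b; see \cite[Theorem 2.9]{AO}. In particular, a compact set which lies on a continuum of finite length lies on a shortest one. The second fact allows us to cut a continuum along a sphere.

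\begin{lemma}\label{cut}
Let $\gamma$ be a continuum of finite length, $y\in X$ and $t>0$. There is $u\in(t,2t)$ such that $Z:=\{z\in\gamma:d(y,z)=u\}$ satisfies $\card Z\le\calH^1(\gamma\cap B(y,2t))/t$. Let $F$ be either $\{z\in\gamma:d(y,z)\le u\}$ or $\gamma\setminus B(y,u)$. If a continuum $\Sigma$ contains $Z$ and meets $\gamma$, then $\Sigma\cup F$ is a continuum.
\end{lemma}

\begin{proof}
The radius $u$ exists by Eilenberg's inequality \cite[2.10.25]{Fe} for the function $d(y,\cdot)$. If $Z=\emptyset$, then $F$ is empty or equal to $\gamma$, and the claim is clear. Otherwise, suppose that $\Sigma\cup F$ is the disjoint union of closed sets $F_1\supset\Sigma$ and $F_2$. Then $F_2$ is relatively open in $F\setminus Z$, which is open in $\gamma$. So $F_2$ is open and closed in $\gamma$ and misses $Z$. Hence $F_2=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PIprop}]
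Quasiconvexity is \cite[Theorem 8.3.2]{HKST}. Fix $B=B(x,r)$ and a Borel set $S\subset B$ with $\mu_B(S)>\tau$. Let $\rho=cr$, where $c\le1/(4\lambda)$ will be chosen below. By connectedness there is $z$ with $d(x,z)=\rho/2$. Put $B_1=B(x,\rho/8)$ and $B_2=B(z,\rho/8)$. For $\epsilon>0$, let
\[
g:=\epsilon+\one_{B\setminus S}\quad\text{and}\quad u(y):=\inf_\beta\int_\beta g\,ds,
\]
where $\beta$ ranges over the rectifiable paths from $B_1$ to $y$. The function $u$ is Lipschitz, vanishes on $B_1$, and has $g$ as an upper gradient. If $\tau$ is close enough to $1$ in terms of $c$ and $\epsilon$, then the $L^q$-average of $g$ over $B(x,\lambda\rho)$ is at most $2\epsilon$. By \eqref{PI} on $B(x,\rho)$ and doubling,
\[
u_{B_2}=|u_{B_2}-u_{B_1}|\le C_1\epsilon\rho,
\]
with $C_1$ independent of $c$ and $\epsilon$.

Hence some path $\beta$ from $B_1$ to $B_2$ has $\int_\beta g\,ds\le2C_1\epsilon\rho$. Its image $\gamma$ has diameter $\ge\rho/4$ and length $\le2C_1\rho$. Choose $c$ with $(2C_1+1)c<1$, so that $\gamma\subset B$ and $\calH^1(\gamma)\le r$. Choose $\epsilon=1/(16C_1)$, so that $\calH^1(\gamma\setminus S)\le\rho/8$. Then $\calH^1_\infty(\gamma\cap S)\ge\diam(\gamma)-\rho/8\ge cr/8$.
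\end{proof}

\section{Self-improvement up to the sharp exponent}\label{s:improve}

From now on $X$ is as in Theorem \ref{main}, with quasiconvexity constant $C_0$, and $0<s<\infty$ is fixed. Implicit constants in this section depend only on $s$ and the data. The letter $Q$ will denote a cube.

\subsection{Cubes, families and content}
By \cite[Theorem 2.2]{HyK}, which refines \cite{Ch}, there are $\delta\in(0,1/8]$, $c_0\in(0,1)$, and nested Borel partitions $\calD_j$ of $X$, $j\in\mathbb Z$, such that each $Q\in\calD_j$ has a centre $x_Q$ with
\[
B(x_Q,c_0\ell(Q))\subset Q\subset B(x_Q,\ell(Q)),\qquad\ell(Q):=\ell_j:=2\delta^j.
\]
Cubes of different generations are regarded as distinct, and inclusions between cubes refer to the tree order. Fix $D\ge2$ such that $\mu(\widehat Q)\le D\mu(Q)$ for the parent $\widehat Q$ of any cube $Q$, and such that any ball of radius $5\ell_j/\delta$ meets at most $D$ cubes of $\calD_j$.

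In this section and the next we fix a generation $n$, whose cubes are called \emph{atoms}. We only use cubes with $\ell_n\le\ell(Q)\le\diam(X)$, and all functions are non-negative and constant on atoms. \emph{No constant will depend on $n$.}

A \emph{family in $Q$} is a collection $\calA$ of disjoint subcubes of $Q$. We write
\[
\calA(R):=\{P\in\calA:P\subset R\},\qquad\ell(\calA):=\sum_{P\in\calA}\ell(P),\qquad\mu(\calA):=\sum_{P\in\calA}\mu(P).
\]
Let $\len_R(\calA)$ be the least length of a continuum containing $x_R$ and the centres of the cubes in $\calA(R)$. It is subadditive in $\calA$. A \emph{refinement} of $\calA$ is a family $\calA'=\bigcup_{P\in\calA}\calA_P$, where $\calA_P$ is a family in $P$. If $R$ is not strictly contained in a cube of $\calA$, then
\begin{equation}\label{refine}
\len_R(\calA')\le\len_R(\calA)+\sum_{P\in\calA(R)}\len_P(\calA_P).
\end{equation}
A family $\calA$ is \emph{packed} if $\ell(\calA(R))\le\ell(R)$ for all cubes $R$. A refinement of a packed family by packed families is packed.

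For $S\subset Q$, let $H(S)$ be the minimum of $\sum\ell(R_i)$ over all covers of $S$ by cubes $R_i$. Clearly $\calH^1_\infty(S)\le2H(S)$.

\begin{lemma}\label{select}
Let $\calP$ be a non-empty family in $Q$ all of whose cubes meet a continuum $\gamma$. There is a packed family $\calA\subset\calP$ with
\[
\ell(\calA)\ge\tfrac12H({\textstyle\bigcup}\calP)\quad\text{and}\quad\len_Q(\calA)\le\calH^1(\gamma)+2C_0\ell(Q).
\]
\end{lemma}

\begin{proof}
Let $\calA$ be a maximal packed subfamily. If $P\in\calP\setminus\calA$, then some $R\supsetneq P$ has $\ell(\calA(R))>\ell(R)-\ell(P)\ge\ell(R)/2$. Thus the maximal cubes $R$ with $\ell(\calA(R))\ge\ell(R)/2$ cover $\bigcup\calP$, which gives the first bound. For the second, join $x_Q$ and the points $x_P$, $P\in\calA$, to $\gamma$. This costs at most $C_0\ell(Q)+C_0\ell(\calA)\le2C_0\ell(Q)$.
\end{proof}

The $A_\infty$ condition enters only through the next lemma. It is a discrete form of \cite[Proposition 3.2]{Or}, and we prove it by Orponen's density increment.

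\begin{lemma}\label{road}
For every $\epsilon>0$ there are $\theta_\epsilon\in(0,1/8]$ and $L_\epsilon\ge1$ such that every family $\calP$ in $Q$ with $\mu(\calP)\ge\epsilon\mu(Q)$ has a packed subfamily $\calA$ with
\[
\ell(\calA)\ge\theta_\epsilon\ell(Q)\quad\text{and}\quad\len_Q(\calA)\le L_\epsilon\ell(Q).
\]
\end{lemma}

\begin{proof}
Write $S=\bigcup\calP$. By doubling, there is $\tau_0<1$ such that if $\mu(S)\ge\tau_0\mu(Q)$, then $S$ has density $>\tau$ in $B(x_Q,c_0\ell(Q))$. In that case Definition \ref{Ainfty} gives a continuum $\gamma$ of length $\le\ell(Q)$ with $H(\gamma\cap S)\ge\theta c_0\ell(Q)/2$. Lemma \ref{select}, applied to the cubes of $\calP$ meeting $\gamma$, proves the claim for $\epsilon=\tau_0$.

It remains to pass from $\epsilon$ to $\tau_0\epsilon$. We may assume $\tau_0\epsilon\mu(Q)\le\mu(S)<\tau_0\mu(Q)$. Let $\calM$ consist of the maximal subcubes of $Q$ in which $S$ has density $\ge\tau_0$. Each $R\in\calM$ satisfies $\mu(\calP(R))=\mu(S\cap R)\ge\tau_0\mu(R)$. Let $\widehat\calM$ consist of the maximal cubes among the parents of the cubes in $\calM$. These cover $S$, and $S$ has density $<\tau_0$ in each of them, so $\mu(\widehat\calM)\ge\epsilon\mu(Q)$.

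The claim for $\epsilon$ gives a packed family $\widehat\calA\subset\widehat\calM$. For each cube of $\widehat\calA$, choose a child $R\in\calM$ and apply the claim for $\tau_0$ to $\calP(R)$. The union $\calA$ of the resulting families is packed, and $\ell(\calA)\ge\delta\theta_{\tau_0}\theta_\epsilon\ell(Q)$. By \eqref{refine} and $\ell(\widehat\calA)\le\ell(Q)$, we have $\len_Q(\calA)\le(L_\epsilon+C_0+L_{\tau_0})\ell(Q)$.
\end{proof}

\subsection{Weights}
A \emph{weight} is a measure $\nu$ on the centres of the atoms such that $\nu(R)\le\ell(R)$ for all cubes $R$. We identify a family $E$ of atoms in $Q$ with its union, and define
\[
V_E(h):=\max\Big\{\int h\,d\nu:\nu\text{ is a weight carried by }E\Big\}.
\]
We have the familiar duality
\begin{equation}\label{choquet}
V_E(h)=\int_0^\infty H(E\cap\{h>t\})\,dt;
\end{equation}
compare \cite{Ad,Ed}. Indeed, ``$\le$'' holds because $\nu\le H$ for every weight. For the converse, list the atoms of $E$ in decreasing order of $h$, and give each in turn the largest mass for which $\nu$ remains a weight. If $F$ is an initial segment of the list, then every atom of $F$ lies in a cube $R$ with $\nu(F\cap R)=\ell(R)$. The maximal such cubes cover $F$, so $\nu(F)\ge H(F)$. Now take $F=E\cap\{h>t\}$ and integrate.

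The next lemma measures the gain from enlarging $E$.

\begin{lemma}\label{residual}
Let $E$ be a family of atoms in $Q$, and let $h$ be a function on $Q$. There is a function $w$ on $Q$ such that $V_Q(w)\le2V_E(h)$ and
\[
V_{E\cup E'}(h)\ge V_E(h)+\tfrac12V_{E'}\big((h-w)_+\big)
\]
for every family $E'$ of atoms in $Q$.
\end{lemma}

\begin{proof}
Let $\nu$ attain $V_E(h)$, and let $\nu_t$ be its restriction to $\{h>t\}$. Let $U_t$ be the union of the cubes $R\subset Q$ with $\nu_t(R)\ge\ell(R)/2$. Covering $U_t$ by the maximal such cubes gives $H(U_t)\le2\nu_t(Q)$. The sets $U_t$ decrease with $t$, so $w:=\int_0^\infty\one_{U_t}\,dt$ satisfies
\[
\{w>t\}\subset U_t\subset\{w\ge t\}.
\]
Hence $V_Q(w)\le2V_E(h)$ by \eqref{choquet}.

Let $\nu'$ be a weight carried by $E'$. Then $\nu_t+\frac12\nu'|_{\{w<t<h\}}$ is a weight. Indeed, on a cube $R\subset Q$ with $\nu_t(R)\ge\ell(R)/2$ the second term vanishes, and on any other subcube $R$ both terms are at most $\ell(R)/2$. Consequently
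\[
H\big((E\cup E')\cap\{h>t\}\big)\ge\nu(\{h>t\})+\tfrac12\nu'(\{w<t<h\}).
\]
Integrate in $t$ and maximise over $\nu'$.
\end{proof}

We next discretise the hypothesis $A_s<\infty$. Write
\[
a_Q(h):=\Big(\fint_Qh^s\,d\mu\Big)^{1/s},\qquad\Theta(Q):=\frac{\mu(Q)}{\ell(Q)},\qquad M_Q(y):=\max_{y\in R\subset Q}\frac{\Theta(R)}{\Theta(Q)}.
\]
We say that $(\mathrm M_s)$ holds with constant $A\ge1$ if, for all cubes $R\subset Q$,
\[
\begin{cases}
(\mu(R)/\mu(Q))^{1/s}\le A\,\ell(R)/\ell(Q)&\text{in the case }s\ge1,\\[1mm]
\big(\fint_QM_Q^{s/(1-s)}\,d\mu\big)^{(1-s)/s}\le A&\text{in the case }s<1.
\end{cases}
\]
If $A_s<\infty$, then $(\mathrm M_s)$ holds with $A\lesssim A_s$. To see this, use the ball $B=B(x_Q,\ell(Q))$, which contains $Q$ and has comparable measure, and note that $R\subset B(y,2\ell(R))$ for $y\in R$.

\begin{lemma}\label{embedding}
If $(\mathrm M_s)$ holds, then $a_Q(h)\ell(Q)\le AV_Q(h)$ for all $Q$ and $h$.
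\end{lemma}

\begin{proof}
If $s\ge1$, then $(\mu(S)/\mu(Q))^{1/s}\le AH(S)/\ell(Q)$ for every union of atoms $S\subset Q$, since $t\mapsto t^{1/s}$ is subadditive. Apply Minkowski's inequality to $h=\int_0^\infty\one_{\{h>t\}}\,dt$ and use \eqref{choquet}.

If $s<1$, give each atom $P\subset Q$ the mass $\mu(P)/(\Theta(Q)M_Q(x_P))$. This defines a weight, because $\Theta(Q)M_Q\ge\Theta(R)$ on every cube $R\subset Q$. Hence $\ell(Q)\fint_Qh/M_Q\,d\mu\le V_Q(h)$. H\"older's inequality gives $a_Q(h)\le A\fint_Qh/M_Q\,d\mu$.
\end{proof}

\subsection{The main estimate}
We need a Calder\'on--Zygmund alternative.

\begin{lemma}\label{CZ}
Let $\Lambda\ge2$ and $a:=a_Q(h)>0$. There is a family $\calP$ in $Q$ with $\mu(\calP)\ge\mu(Q)/(4D\Lambda^s)$ such that one of the following holds:
\begin{itemize}
\item[(I)] every $P\in\calP$ satisfies $a_P(h)>\Lambda a$, and hence $\mu(P)<\Lambda^{-s}\mu(Q)$;
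\item[(II)] $\calP$ consists of atoms on which $h\ge4^{-1/s}a$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximal cubes $P\subset Q$ with $a_P(h)>\Lambda a$ satisfy $a_P(h)^s\le D\Lambda^sa^s$. If they carry at least half of $\int_Qh^s\,d\mu$, they give (I). Otherwise, the atoms on which $a^s/4\le h^s\le\Lambda^sa^s$ carry at least a quarter of this integral, and they give (II).
\end{proof}

The following proposition says that Lemma \ref{embedding} remains true, up to a constant, for weights on short continua.

\begin{proposition}\label{key}
Assume $(\mathrm M_s)$, and put $\kappa:=1/(2^{2+1/s}A)$. There is $L\lesssim1$ such that, for all $Q$ and $h$, some family $E$ of atoms in $Q$ satisfies
\[
\len_Q(E)\le L\ell(Q)\quad\text{and}\quad V_E(h)\ge\kappa\,a_Q(h)\ell(Q).
\]
\end{proposition}

\begin{proof}
Set
\[
b:=2^{1/s},\qquad\Lambda:=16b,\qquad\epsilon:=\frac1{4D\Lambda^s},\qquad L:=\frac{b^2\Lambda L_\epsilon}{\theta_\epsilon}.
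\]
Then $\kappa=1/(4bA)\le1$, and $a_Q(f+g)\le b(a_Q(f)+a_Q(g))$ for all $f,g$. We argue by induction on the size of $Q$. If $Q$ is an atom, take $E=\{Q\}$. Assume then that the claim holds for all proper subcubes of $Q$ and all functions.

\emph{Step 1.} We show that whenever $a_Q(g)>0$, there is a family $E'$ of atoms in $Q$ with $V_{E'}(g)>0$ and
\begin{equation}\label{efficient}
\len_Q(E')\le\frac{L\ell(Q)}2,\qquad\len_Q(E')\le\frac{2L}{\kappa\Lambda\,a_Q(g)}V_{E'}(g).
\end{equation}
Apply Lemma \ref{CZ} to $g$, and let $\calA\subset\calP$ be given by Lemma \ref{road}.

In case (II), take $E'=\calA$. Since $\calA$ is packed, $\sum_{P\in\calA}\ell(P)\delta_{x_P}$ is a weight, so $V_{E'}(g)\ge b^{-2}\theta_\epsilon a_Q(g)\ell(Q)$. Together with $\len_Q(E')\le L_\epsilon\ell(Q)$ and the choice of $L$, this gives \eqref{efficient}.

In case (I), the cubes of $\calA$ have side-length $\le\ell(Q)/8$. After discarding some of them, we have $\theta_\epsilon\ell(Q)\le\ell(\calA)\le\ell(Q)/4$. For $P\in\calA$, let $E_P$ be given by the inductive hypothesis for $g$, and put $E'=\bigcup_PE_P$. Since $\calA$ is packed, a sum of weights carried by the sets $E_P$, one for each $P$, is again a weight. Thus
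\[
V_{E'}(g)\ge\kappa\Lambda\,a_Q(g)\ell(\calA).
\]
By \eqref{refine}, $\len_Q(E')\le L_\epsilon\ell(Q)+L\ell(\calA)\le2L\ell(\calA)$. Again \eqref{efficient} follows.

\emph{Step 2.} Fix $h$. We may assume $a:=a_Q(h)>0$. Among the families $E$ of atoms in $Q$ which satisfy
\begin{equation}\label{budget}
\len_Q(E)\le L\ell(Q)\quad\text{and}\quad\len_Q(E)\le\frac L{2\kappa a}V_E(h),
\end{equation}
choose one for which $V_E(h)$ is largest. There are finitely many candidates, and the empty family is one of them.

Suppose that $V_E(h)<\kappa a\ell(Q)$. Then $\len_Q(E)\le L\ell(Q)/2$. Let $w$ be given by Lemma \ref{residual}, and put $g:=(h-w)_+$. By Lemma \ref{embedding},
\[
a_Q(w)\le\frac{2AV_E(h)}{\ell(Q)}\le2A\kappa a=\frac a{2b}.
\]
Since $h\le w+g$, it follows that $a_Q(g)\ge a/(2b)$. Let $E'$ be given by Step 1 for $g$. Then $\len_Q(E\cup E')\le L\ell(Q)$. Moreover, by the choice of $\Lambda$ and Lemma \ref{residual},
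\[
\len_Q(E\cup E')\le\frac L{2\kappa a}V_E(h)+\frac L{4\kappa a}V_{E'}(g)\le\frac L{2\kappa a}V_{E\cup E'}(h).
\]
So $E\cup E'$ satisfies \eqref{budget}. But $V_{E\cup E'}(h)\ge V_E(h)+\frac12V_{E'}(g)>V_E(h)$, a contradiction.
\end{proof}

\section{Making the curves regular}\label{s:regular}

This section is not needed for Theorem \ref{main}. We assume $(\mathrm M_s)$ throughout, and constants may now also depend on $A$. The aim is to control the length in every cube at once. For a family $\calA$ in $Q$, put
\[
\cost_R(\calA):=\len_R(\calA)+\ell(\calA(R)).
\]
For $K\ge1$, call $\calA$ \emph{$K$-accessible in $Q$} if $\cost_R(\calA)\le K\ell(R)$ for all $R\subset Q$. In the situation of \eqref{refine},
\begin{equation}\label{refinecost}
\cost_R(\calA')\le\len_R(\calA)+\sum_{P\in\calA(R)}\cost_P(\calA_P).
\end{equation}
In particular, a refinement of a $K$-accessible family by $K'$-accessible families is $KK'$-accessible.

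For $s<1$ we use a version of Gehring's lemma \cite{Ge}.

\begin{lemma}\label{gehring}
If $s<1$, then $(\mathrm M_\sigma)$ holds for some $\sigma\in(s,1)$. The exponent $\sigma$ and the constant depend only on $s$, $A$ and the data.
\end{lemma}

\begin{proof}
Let $q=s/(1-s)$ and fix $Q$. Define stopping cubes as follows: $\calS_0=\{Q\}$, and $\calS_{k+1}$ consists of the maximal cubes $P\subset R$ with $\Theta(P)>2\Theta(R)$, where $R$ ranges over $\calS_k$. Since $\Theta$ grows at most by the factor $1/\delta$ from parent to child, $\Theta(P)\le(2/\delta)^k\Theta(Q)$ for $P\in\calS_k$. Put $T_k=\sum_{P\in\calS_k}\Theta(P)^q\mu(P)$.

For $y\in R\in\calS_k$, the values $\Theta(P)$ over the stopping cubes $P$ with $y\in P\subset R$ increase geometrically, and they are at most $\Theta(R)M_R(y)$. Summing their $q$th powers, integrating, and using $(\mathrm M_s)$ gives $\sum_{j\ge k}T_j\le CT_k$. Therefore $T_k\le C(1-1/C)^kT_0$.

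Finally, $\Theta(Q)M_Q(y)\le2\Theta(P)$ for the smallest stopping cube $P\ni y$. So for $q'>q$,
\[
\fint_QM_Q^{q'}\,d\mu\le2^{q'}C\sum_{k\ge0}(2/\delta)^{k(q'-q)}(1-1/C)^k.
\]
The series converges if $q'$ is close to $q$. Take $\sigma=q'/(1+q')$.
\end{proof}

If $s\ge1$, we put $\sigma:=s$. In this section, $\kappa$ and $L$ are the constants of Proposition \ref{key} for the exponent $\sigma$.

\begin{lemma}\label{extract}
For every $\epsilon>0$ there is $K_\epsilon$ such that every family $\calP$ in $Q$ with $\mu(\calP)\ge\epsilon\mu(Q)$ has a $K_\epsilon$-accessible subfamily $\calA$ with $\ell(\calA)\ge\frac\kappa4\epsilon^{1/\sigma}\ell(Q)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{key} with exponent $\sigma$ to the indicator of $\bigcup\calP$. Then apply Lemma \ref{select} to the cubes of $\calP$ which meet $E$. We obtain a packed family $\calA_0\subset\calP$ with $\ell(\calA_0)\ge\frac\kappa2\epsilon^{1/\sigma}\ell(Q)$, whose centres lie on a continuum $\gamma$ of length $\le(L+2C_0)\ell(Q)$.

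Call $R\subset Q$ \emph{crowded} if $\calH^1(\gamma\cap B(x_R,2\ell(R)))>T\ell(R)$. Selecting the largest cubes first, we find crowded cubes $R_i$ such that the balls $B(x_{R_i},2\ell(R_i))$ are disjoint, and every crowded cube $R$ lies in some $B(x_{R_i},5\ell(R_i))$ with $\ell(R)\le\ell(R_i)$. This last ball meets at most $D$ cubes of side-length $\ell(R_i)$. Since $\calA_0$ is packed, the cubes of $\calA_0$ contained in crowded cubes have total side-length at most
\[
D\sum_i\ell(R_i)\le D(L+2C_0)\ell(Q)/T.
\]
Choose $T=T(\epsilon)$ so that this is at most $\frac\kappa4\epsilon^{1/\sigma}\ell(Q)$, and let $\calA$ consist of the other cubes of $\calA_0$.

If $R\subset Q$ and $\calA(R)\ne\emptyset$, then $R$ is not crowded. Lemma \ref{cut} with $y=x_R$ and $t=\ell(R)$ gives $u$ and $Z$ with $\card Z\le T$. Join $x_R$ to the points of $Z$ and to one point of $\gamma\cap R$, and add the set $\{z\in\gamma:d(x_R,z)\le u\}$. The result is a continuum, which shows that $\len_R(\calA)\le(T+2C_0(T+1))\ell(R)$. Also $\ell(\calA(R))\le\ell(R)$.
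\end{proof}

Now fix $h$. For a constant $G\ge1$ to be chosen, define the \emph{value} of a cube by
\[
v(P):=\begin{cases}G\,a_P(h)\ell(P)&\text{if $P$ is an atom,}\\ a_P(h)\ell(P)&\text{otherwise,}\end{cases}
\]
and write $v(\calA):=\sum_{P\in\calA}v(P)$. For $s\ge1$, the next lemma takes the place of Lemma \ref{gehring}.

\begin{lemma}\label{gain}
Let $s\ge1$, $\Xi\ge2$ and $G\ge A\Xi$. For every cube $Q$ which is not an atom, there is a $K(\Xi)$-accessible family $\calW$ in $Q$ with $v(\calW)\ge\Xi v(Q)$.
\end{lemma}

\begin{proof}
We may assume $v(Q)>0$. For $R\subset Q$, let $m(R):=\int_Rh^s\,d\mu\big/\int_Qh^s\,d\mu$, and put
\[
\pi(R):=\begin{cases}Am(R)^{1-1/s},&s>1,\\ \Theta(R)/\Theta(Q),&s=1.\end{cases}
\]
By $(\mathrm M_s)$, we have $\pi(R)\le A$ and $m(R)v(Q)\le\pi(R)a_R(h)\ell(R)$. Let $\calW$ consist of the maximal cubes $R\subset Q$ which are atoms or satisfy $\pi(R)\le1/\Xi$. These partition $Q$, and each has $v(R)\ge\Xi m(R)v(Q)$. Hence $v(\calW)\ge\Xi v(Q)$.

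Let $\calT$ be the tree of those subcubes of $Q$ which contain a cube of $\calW$. It suffices to bound $\cost_R(\calW)$ for $R\in\calT$. Note that the parent of any cube in $\calT\setminus\{Q\}$ has $\pi>1/\Xi$. Constants below may depend on $\Xi$.

If $s>1$, each of these parents has $m\gtrsim1$, so $\calT$ has boundedly many cubes in each generation. Join the centre of each cube of $\calT$ strictly inside $R$ to the centre of its parent. Summing a geometric series gives $\cost_R(\calW)\lesssim\ell(R)$.

If $s=1$, normalise $\mu$ so that $\Theta(Q)=1$. Then $\mu(R)\sim\ell(R)$ on $\calT$, so $\ell(\calW(R))\lesssim\ell(R)$. We prove that $\len_R(\calW)\le K\mu(R)$ by induction on the size of $R\in\calT$, as in the ``big pieces'' arguments of \cite{DS}. This is trivial for $R\in\calW$. For any other $R$, the family $\calW(R)$ partitions $R$. Lemma \ref{road} gives $\calA\subset\calW(R)$ with $\mu(\calA)\ge c\mu(R)$ and $\len_R(\calA)\lesssim\mu(R)$.

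The other cubes of $\calW(R)$ lie in the maximal subcubes $U$ of $R$ which are disjoint from $\bigcup\calA$. The parent of such a $U$ strictly contains a cube of $\calA$. So $U\in\calT$, and $x_U$ is at distance $\lesssim\mu(U)$ from the centre of that cube. Therefore
\[
\len_R(\calW)\le\len_R(\calA)+\sum_U\big(C\mu(U)+\len_U(\calW)\big)\le C'\mu(R)+K(1-c)\mu(R).
\]
The choice $K=C'/c$ closes the induction.
\end{proof}

\begin{lemma}\label{onestep}
There are $G$ and $K_0$, independent of $h$, such that every cube $Q$ which is not an atom contains a $K_0$-accessible family $\calA$ with $v(\calA)\ge v(Q)$, in which the cubes other than atoms have total side-length $\le\ell(Q)/2$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ and $G\ge4^{1/s}\Lambda$. Let $R$ be a cube with $v(R)>0$ which is not an atom. Apply Lemmas \ref{CZ} and \ref{extract} in $R$, and keep a minimal subfamily $\calA_R$ with
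\[
\ell(\calA_R)\ge c_1\Lambda^{-s/\sigma}\ell(R),\qquad c_1:=\tfrac\kappa4(4D)^{-1/\sigma}.
\]
This family is accessible with a constant depending on $\Lambda$. In both cases (I) and (II), its cubes satisfy $v(P)\ge\Lambda a_R(h)\ell(P)$. Hence
\begin{equation}\label{valuegain}
v(\calA_R)\ge c_1\Lambda^{1-s/\sigma}v(R).
\end{equation}
In case (I), a cube $P\in\calA_R$ lying $j$ generations below $R$ has $D^{-j}\le\mu(P)/\mu(R)<\Lambda^{-s}$. By minimality, it follows that $\ell(\calA_R)\le\omega(\Lambda)\ell(R)$, where $\omega(\Lambda)\to0$ as $\Lambda\to\infty$. In case (II), $\calA_R$ consists of atoms.

If $s<1$, then $\sigma>s$. Choose $\Lambda$ so that $c_1\Lambda^{1-s/\sigma}\ge1$ and $\omega(\Lambda)\le1/2$, and take $G=4^{1/s}\Lambda$ and $\calA=\calA_Q$. (If $v(Q)=0$, take $\calA=\emptyset$.)

If $s\ge1$, let $\Xi=1/c_1$, which does not depend on $\Lambda$. Choose $\Lambda$ so that $\omega(\Lambda)K(\Xi)\le1/2$, and put $G=\max\{A\Xi,4^{1/s}\Lambda\}$. Let $\calW$ be given by Lemma \ref{gain}. Keep its atoms, discard its other cubes of value zero, and replace each remaining cube $R$ by $\calA_R$. The resulting refinement $\calA$ is accessible, and $v(\calA)\ge c_1v(\calW)\ge v(Q)$ by \eqref{valuegain}. Its cubes other than atoms have total side-length at most $\omega(\Lambda)\ell(\calW)\le\ell(Q)/2$.
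\end{proof}

\begin{proposition}\label{key2}
There is $K_1$ such that, for all $Q$ and $h$, some $K_1$-accessible family $E$ of atoms in $Q$ satisfies $V_E(h)\ge a_Q(h)\ell(Q)/(GK_1)$.
\end{proposition}

\begin{proof}
Let $K_1=3K_0^2$. By induction on the size of $Q$, we find a $K_1$-accessible family $E$ of atoms with $\cost_Q(E)\le2K_0\ell(Q)$ and $v(E)\ge v(Q)$. If $Q$ is an atom, take $E=\{Q\}$, whose cost is $\ell(Q)$.

Otherwise, take $\calA$ from Lemma \ref{onestep}, and refine it by the families $E_P$, $P\in\calA$, which have already been constructed. Then $v(E)\ge v(\calA)\ge v(Q)$. Let $R\subset Q$. If $R$ is strictly contained in a cube of $\calA$, the bound on $\cost_R(E)$ is part of the inductive hypothesis. If not, \eqref{refinecost} gives
\[
\cost_R(E)\le\cost_R(\calA)+2K_0\,\ell(\calA(R)\setminus\calD_n).
\]
This is at most $2K_0\ell(Q)$ for $R=Q$, and at most $3K_0^2\ell(R)$ in general. The induction is complete.

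Finally, $K_1^{-1}\sum_{P\in E}\ell(P)\delta_{x_P}$ is a weight, and the integral of $h$ against it is $v(E)/(GK_1)$.
\end{proof}

Local length bounds yield regular continua by a minimality argument. The following lemma is essentially contained in the work of F\"assler and Violo \cite[Section 3]{FV}. We include a short proof.

\begin{lemma}\label{minimal}
Let $F\subset X$ be compact and non-empty. Assume that, for all $y\in X$ and $t>0$, the set $F\cap B(y,t)$ lies on a continuum of length $\le Kt$. Then a shortest continuum $\gamma\supset F$ is $C$-regular, where $C$ depends only on $K$ and the data.
\end{lemma}

\begin{proof}
Fix $y$, and let $\phi(t)=\calH^1(\gamma\cap B(y,t))$. Suppose $\phi(t)>0$, and take $u$ and $Z$ from Lemma \ref{cut}. Choose a $t/(4C_0)$-dense subset $N$ of $B(y,2t)$ of bounded cardinality. Build a continuum $\Sigma$ as follows. Join $y$ to the points of $N$ and to a point of $\gamma\cap B(y,t)$. Join each point of $Z$ to $N$ by a curve of length $\le t/4$. If $F$ meets $B(y,2t)$, add a continuum of length $\le2Kt$ containing $F\cap B(y,2t)$, and join it to $y$. Then $\calH^1(\Sigma)\le\phi(2t)/4+C't$.

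The set $\Sigma\cup(\gamma\setminus B(y,u))$ is a continuum containing $F$. By minimality, $\phi(t)\le\calH^1(\Sigma)$. Thus
\[
\frac{\phi(t)}t\le\frac12\cdot\frac{\phi(2t)}{2t}+C',\qquad t>0.
\]
Since $\phi$ is bounded, iteration gives $\phi(t)\le2C't$.
\end{proof}

\section{From curves to representations}\label{s:rep}

Fix $B=B(x,r)$, and let $Y:=\{y:d(x,y)\le5r/4\}$, a compact set. Let $\calF^\infty$ consist of the $1$-Frostman measures $\nu$ on $Y$ whose support lies on a continuum of length $\le r/2$. If $\nu\ne0$, any such continuum is contained in $2B$. For $K<\infty$, let $\calF^K$ consist of those $\nu\in\calF^\infty$ such that, for all $y\in X$ and $t>0$, the set $\spt\nu\cap B(y,t)$ lies on a continuum of length $\le Kt$.

\begin{lemma}\label{compact}
Let $\nu_j\to\nu$ in the weak* topology of measures on $Y$, and let $U\subset X$ be open. If each set $\spt\nu_j\cap U$ lies on a continuum of length $\le l$, then so does $\spt\nu\cap U$. The sets $\calF^K$, $1\le K\le\infty$, are weak* compact.
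\end{lemma}

\begin{proof}
Each point of $\spt\nu\cap U$ is a limit of points of $\spt\nu_j\cap U$. So it belongs to any subsequential limit of the continua, and Go\l\k{a}b's theorem gives the first claim. The second follows, since the masses are bounded and the measure of an open ball is lower semicontinuous.
\end{proof}

\begin{proposition}\label{continuous}
Assume $A_s<\infty$. The inequality
\begin{equation}\label{cont}
\|h\|_{L^s(\mu_B)}\le C_2\max_{\nu\in\calF^K}\frac1r\int h\,d\nu,\qquad0\le h\in C(Y),
\end{equation}
holds in each of the following two forms:
\begin{itemize}
\item[(a)] with $K=\infty$ and $C_2=CA_s$, where $C$ depends only on $s$ and the data;
\item[(b)] with finite $K$ and $C_2$, depending only on $A_s$, $s$ and the data.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L_1$ be the constant $L$ of Proposition \ref{key} in case (a), and the constant $K_1$ of Proposition \ref{key2} in case (b). Choose $j$ with $\delta r/(8L_1)<\ell_j\le r/(8L_1)$. The cubes of $\calD_j$ which meet $B$ lie in $Y\subset2B$. By doubling, one of them, say $Q$, has $a_Q(h)\gtrsim\|h\|_{L^s(\mu_B)}$.

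For $n\ge j$, let $h_n$ equal $h(x_P)$ on each $P\in\calD_n$ contained in $Q$. Then $h_n\to h$ uniformly on $Q$. Apply the relevant proposition to $h_n$. We obtain a family $E_n$ and a weight $\nu_n$ carried by it, with
\[
\len_Q(E_n)\le r/8\quad\text{and}\quad\int h\,d\nu_n\ge\kappa_1a_Q(h_n)\ell(Q).
\]
Here $\kappa_1=\kappa\gtrsim1/A_s$ in case (a), and $\kappa_1=1/(GK_1)$ in case (b). Let $\nu$ be a subsequential weak* limit of the measures $\nu_n$. Then $\int h\,d\nu\ge\kappa_1a_Q(h)\ell(Q)$.

Fix $y$ and $t$, and let $n$ be so large that $\ell_n\le t$. The set $Q\cap B(y,t)$ is covered by at most $D$ subcubes of $Q$ with side-lengths in $[\ell_n,t]$. Hence $\nu_n(B(y,t))\le Dt$. In case (b), accessibility also shows that $\spt\nu_n\cap B(y,t)$ lies on a continuum of length $\le D(K_1+2C_0)t$: join $y$ to the centres of these subcubes. By Lemma \ref{compact}, $\nu/D$ belongs to $\calF^\infty$ in case (a), and to $\calF^K$ with $K=D(K_1+2C_0)$ in case (b). This proves \eqref{cont}.
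\end{proof}

It remains to find one average of measures which works for all $h$. In \cite{Or} this is done with the Hahn--Banach theorem. We use the minimax theorem of Fan \cite{Fan}: if a real function $\Phi(\PP,h)$ is continuous and convex in $\PP$ on a compact convex set, and concave in $h$ on a convex set, then $\min_\PP\sup_h\Phi=\sup_h\min_\PP\Phi$.

\begin{proposition}\label{minimax}
Assume \eqref{cont}.
\begin{itemize}
\item[(a)] If $s\le1$ and $p=1/(1-s)\in(1,\infty]$, there is a probability measure $\PP$ on $\calF^K$ such that $\mu_B=f\,d\nu_\PP$ and $\|f\|_{L^p(\nu_\PP)}\le C_2^s$.
\item[(b)] For every $s$, and all Borel functions $h\ge0$,
\[
\|h\|_{L^s(\mu_B)}\le C_2\sup_{\nu\in\calF^K}\frac1r\int_Bh\,d\nu.
\]
\end{itemize}
\end{proposition}

\begin{proof}
If $s\le1$, let $\Psi(h)=\|h\|_{L^s(\mu_B)}$. If $s>1$, let $\Psi(h)=\int hg\,d\mu_B$, where $g\ge0$ is any function with $\|g\|_{L^{s/(s-1)}(\mu_B)}\le1$. In both cases $\Psi$ is concave on non-negative functions, and $\Psi(h)\le\|h\|_{L^s(\mu_B)}$.

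Apply the minimax theorem to $\Phi(\PP,h)=\Psi(h)-C_2\int h\,d\nu_\PP$, where $\PP$ ranges over the probability measures on the compact set $\calF^K$ and $0\le h\in C(Y)$. By \eqref{cont}, $\min_\PP\Phi(\PP,h)\le0$ for every $h$. So a single $\PP$ satisfies
\begin{equation}\label{single}
\Psi(h)\le C_2\int h\,d\nu_\PP
\end{equation}
for all continuous $h\ge0$. Bounded approximation almost everywhere with respect to $\mu_B+\nu_\PP$, followed by monotone convergence, extends \eqref{single} to all Borel $h\ge0$. Applying it to $h\one_B$, and taking the supremum over $g$ if $s>1$, gives (b).

Let $s\le1$. By \eqref{single}, $\mu_B=f\,d\nu_\PP$ for some $f$, and $f\le C_2$ if $s=1$. If $s<1$, take $h=\min\{f,T\}^p$ and $J=\int h\,d\nu_\PP<\infty$. Since $ps=p-1$,
\[
J\le\int\min\{f,T\}^{p-1}f\,d\nu_\PP=\int h^s\,d\mu_B\le C_2^sJ^s.
\]
Thus $J^{1/p}\le C_2^s$. Letting $T\to\infty$ gives (a).
\end{proof}

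\begin{proof}[Proof of Theorem \ref{main}]
Let $s=1-1/p$. If $A_s<\infty$, then Propositions \ref{continuous}(a) and \ref{minimax}(a) give $\|\mu_B\|_{L^p(r)}\lesssim(A_s)^s$ for every $B$.

Conversely, suppose that $\|\mu_B\|_{L^p(r)}<A'$ for every $B$. By H\"older's inequality, a suitable $\PP$ satisfies
\begin{equation}\label{holder}
\int h^s\,d\mu_B\le A'\Big(\int_Bh\,d\nu_\PP\Big)^s
\end{equation}
for all Borel $h\ge0$. So \eqref{frostman} holds with $C=(A')^{1/s}$, and Proposition \ref{obstruction} gives $(A_s)^s\lesssim A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (iii)$\Rightarrow$(ii) is immediate from the definition of regularity, and (ii)$\Rightarrow$(i) is Proposition \ref{obstruction}. Assume (i). By Proposition \ref{continuous}(b), Proposition \ref{minimax} applies with a finite $K$. By Lemma \ref{minimal}, every non-zero $\nu\in\calF^K$ is supported on a $C$-regular continuum $\gamma\subset2B$ of length $\le r/2$. Since $\nu$ is $1$-Frostman, $\nu\le\calH^1|_\gamma$. Now Proposition \ref{minimax}(b) gives (iii), and Proposition \ref{minimax}(a) gives the last assertion.
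\end{proof}

We close with three remarks on the hypotheses.

\begin{remark}\label{r1}
No exponent $p>1$ works for all Poincar\'e spaces. Let $X=\R$ and $d\mu=w\,dx$, where $w(x)=|x|^{-\alpha}$ and $0<\alpha<1$. This is a Muckenhoupt $A_1$ weight, so $\mu$ is doubling and supports a $(1,1)$-Poincar\'e inequality. Moreover, $M_B\sim w/w_B$ almost everywhere on $B$, where $w_B$ is the Lebesgue average of $w$ over $B$. The criterion of Theorem \ref{main} becomes the reverse H\"older inequality for $w$ with exponent $p$, which holds exactly for $p<1/\alpha$.
\end{remark}

\begin{remark}\label{r2}
The $A_\infty$ condition is necessary. Let $\mu$ be doubling, with $\sup_B\|\mu_B\|_{L^p(r)}<\infty$ for some $p>1$. If $\mu_B(S)$ is close to $1$, then $S$ has density $\ge1/2$ in $\frac12B$. Apply \eqref{holder} in $\frac12B$ to $h=\one_S$. We find a $1$-Frostman measure $\nu$, supported on a continuum $\gamma$ of length $\le r/2$, with $\nu(S\cap\frac12B)\gtrsim r$. Then $\gamma\subset B$ and $\calH^1_\infty(\gamma\cap S)\gtrsim r$.
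\end{remark}

\begin{remark}\label{r3}
Quasiconvexity cannot be omitted. Let $X\subset\R^2$ be the union of the horizontal axis and the sets
\[
S_j:=\bigcup_{i=0}^{j-1}\Big[2j+\frac ij,\;2j+\frac{2i+1}{2j}\Big]\times\Big\{\frac1j\Big\},\qquad j\ge1,
\]
and let $\mu=\calH^1|_X$. Every ball of radius $r$ in $X$ has measure $\le4r$ and contains a segment of length $r/4$. So $X$ is complete, $1$-regular and $A_\infty$ on curves, and $A_1<\infty$. The set $S_j$ has measure $1/2$ and lies in a ball of radius $2$, but it meets every continuum of $X$ in length at most $1/(2j)$. By \eqref{holder} with $h=\one_{S_j}$, we get $\sup_B\|\mu_B\|_{L^p(r)}=\infty$ for every $p>1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ad} D. R. Adams, \emph{A note on Choquet integrals with respect to Hausdorff capacity}, in: Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988, 115--124.
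\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.
\bibitem{AO} G. Alberti and M. Ottolini, \emph{On the structure of continua with finite length and Go\l\k{a}b's semicontinuity theorem}, Nonlinear Anal. 153 (2017), 35--55.
\bibitem{Ba} D. Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.
\bibitem{BO} D. Bate and T. Orponen, \emph{Quantitative absolute continuity of planar measures with two independent Alberti representations}, arXiv:1904.00756.
\bibitem{BW} D. Bate and J. Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.
\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{DS} G. David and S. Semmes, \emph{Analysis of and on Uniformly Rectifiable Sets}, Amer. Math. Soc., 1993.
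\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.
\bibitem{EB} S. Eriksson-Bique, \emph{Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability}, Geom. Funct. Anal. 29 (2019), 119--189.
\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.
\bibitem{FV} K. F\"assler and I. Y. Violo, \emph{On various Carleson-type geometric lemmas and uniform rectifiability in metric spaces: Part 1}, arXiv:2310.10519.
\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.
\bibitem{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.
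\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, 2015.
\bibitem{HyK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.
\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey and M. L. Fisher, \emph{An analysis of approximations for maximizing submodular set functions I}, Math. Programming 14 (1978), 265--294.
\bibitem{Or} T. Orponen, \emph{Quantitative Alberti representations in spaces of bounded geometry}, arXiv:1907.06903.
\end{thebibliography}

\end{document}
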